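\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\continuum}{\mathfrak{c}}

\title[Categorical cardinals and the first pair of twins]{Categorical cardinals and the first pair of elementarily equivalent universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamkins and Solberg determined all implications among four ways of characterizing a model of second-order set theory: by a sentence or by a theory, of first or of second order. We give a short proof of their theorem, reading off all the separating examples from the first pair of inaccessible cardinals $\delta<\kappa$ with $V_\delta\equiv V_\kappa$. The existence of such a pair turns out to be exactly the hypothesis that the separations require.
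\end{abstract}

\maketitle

The second-order axioms of set theory, $\ZFC_2$, leave only one feature of a model undecided, namely its height.

\begin{theorem}[Zermelo \cite{Zer30}]\label{Theorem.Zermelo}
A structure satisfies $\ZFC_2$ if and only if it is isomorphic to $\langle V_\kappa,\in\rangle$ for some inaccessible cardinal $\kappa$.
\end{theorem}

How much more must one say in order to fix the height? Hamkins and Solberg \cite{HS20} consider four answers, according to whether one adds a sentence or a theory, in first-order or in second-order logic. Their classification theorem \cite[theorems~30, 31]{HS20} asserts that only the trivial implications hold among the resulting notions: given $\continuum^+$ many inaccessible cardinals, every combination not trivially excluded actually occurs.

Their proof, the only earlier one known to us, has a separate construction for each of the four nontrivial combinations. Three of these require designing an infinite theory and checking that it is categorical. One of the theories comes from a counting argument among the first $\omega_1$ inaccessible cardinals, and another from reflecting the $\Sigma^1_n$ theory of a model for every $n$, which calls on a truth definition for each level of second-order logic.

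In this article we shall replace the four constructions by a single picture. Take the first pair of inaccessible cardinals $\delta<\kappa$ with $V_\delta\equiv V_\kappa$. We show that no other inaccessible cardinal below $\kappa$ shares its first-order theory with any inaccessible cardinal at all, and that no sentence characterizes a cardinal in the interval $[\delta,\kappa)$. The examples can then be read off. There are no axiom schemes to design, and neither the $\omega_1$ argument nor the $\Sigma^1_n$ hierarchy is needed. In particular, the hardest of the examples is simply $\delta$.

\section{Definitions and a preliminary lemma}

We work in $\ZFC$. Sentences are in the language of set theory, without parameters, and second-order logic has the full semantics and includes first-order logic. A sentence or theory \emph{holds at} $\kappa$ if it is true in $\langle V_\kappa,\in\rangle$. By theorem \ref{Theorem.Zermelo}, the notions of \cite{HS20} can be put as follows.

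\begin{definition}
Let $\kappa$ be inaccessible, and let $i$ be $1$ or $2$.
\begin{enumerate}
\item $\kappa$ is \emph{sententially categorical} of order $i$, written $\kappa\in S_i$, if some sentence of order $i$ holds at $\kappa$ and at no other inaccessible cardinal.
\item $\kappa$ is \emph{theory categorical} of order $i$, written $\kappa\in T_i$, if some theory of order $i$ holds at $\kappa$ and at no other inaccessible cardinal.
\end{enumerate}
\end{definition}

Let us call two distinct inaccessible cardinals \emph{twins} if the same first-order sentences hold at both. Thus $T_1$ consists of the inaccessible cardinals having no twin.

We use two standard facts about satisfaction. First, if $\lambda$ is inaccessible and $\alpha<\lambda$, then $V_\lambda$ contains $V_\alpha$ and all relations on it, and so it is correct about whether $\alpha$ is inaccessible and about which sentences, of either order, hold at $\alpha$. For any sentence $\sigma$ of either order, therefore, the \emph{first-order} sentence
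$$\Diamond\sigma:\qquad\text{``$\sigma$ holds at some inaccessible cardinal''}$$
holds at $\lambda$ just in case $\sigma$ holds at some inaccessible cardinal below $\lambda$.

Second, there is a second-order formula $\Tr(s)$ defining, in every inaccessible $V_\lambda$, the set of codes of first-order sentences true in $V_\lambda$. Indeed, the first-order satisfaction relation of $V_\lambda$ is the unique subset of $V_\lambda$ obeying Tarski's recursive clauses, and $\Tr(s)$ says that some subset obeying these clauses counts $s$ as a true sentence.

\begin{lemma}\label{Lemma.Least}
Suppose that $\gamma$ is the least inaccessible cardinal at which a sentence $\sigma$ of order $i$ holds. Then
\begin{enumerate}
\item $\gamma\in S_i$, and
\item there are no twins $\alpha,\beta$ with $\alpha\leq\gamma<\beta$.
\end{enumerate}
In particular, statement \textup{(2)} holds for every $\gamma\in S_2$.
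\end{lemma}

\begin{proof}
The first-order sentence $\Diamond\sigma$ fails at every inaccessible $\alpha\leq\gamma$ and holds at every inaccessible $\beta>\gamma$. This proves (2), and shows that $\sigma\wedge\neg\Diamond\sigma$ characterizes $\gamma$.
\end{proof}

Statement (1) is the argument of \cite[theorems~5, 6]{HS20}, a familiar device in second-order logic, found also in Solovay \cite{Sol06} and V\"a\"an\"anen \cite[\S2]{Vaa25}. The idea of statement (2) is implicit in the proof of \cite[theorem~11]{HS20}. We shall use it in both directions: a sententially categorical cardinal rules out twins, and a pair of twins rules out sententially categorical cardinals.

\section{The complete diagram from one pair of twins}

Here is the theorem of Hamkins and Solberg, with a weaker hypothesis for the separations.

\begin{maintheorem}\label{Theorem.Main}
The inclusions $S_1\subseteq S_2\cap T_1$ and $S_2\cup T_1\subseteq T_2$ hold. If there is a pair of twins, then each of the five cells
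$$S_1,\qquad (S_2\cap T_1)\setminus S_1,\qquad T_1\setminus S_2,\qquad S_2\setminus T_1,\qquad T_2\setminus(S_2\cup T_1)$$
is nonempty. If there are at least $\continuum^+$ many inaccessible cardinals, then there is a pair of twins, and there is also an inaccessible cardinal outside $T_2$.
\end{maintheorem}

The proof will locate five cardinals $\kappa_0<\mu<\delta<\delta'<\kappa$, placed as follows.

\begin{center}
\begin{tikzpicture}\small
\draw[fill=black!4] (0,.4) ellipse [x radius=4.4cm, y radius=2.2cm];
\draw[fill=orange,fill opacity=.2] (-1.1,0) ellipse [x radius=2.4cm, y radius=1.3cm];
\draw[fill=cyan,fill opacity=.2] (1.1,0) ellipse [x radius=2.4cm, y radius=1.3cm];
\draw[fill=white] (0,-.35) ellipse [x radius=.8cm, y radius=.5cm];
\node at (0,2.25) {$T_2$};
\node at (-2.3,.55) {$T_1$};
\node at (2.3,.55) {$S_2$};
\node at (-.4,-.35) {$S_1$};
\node at (0,1.65) {$\bullet\,\delta$};
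\node at (-2.3,-.2) {$\bullet\,\delta'$};
\node at (2.3,-.2) {$\bullet\,\kappa$};
\node at (0,.6) {$\bullet\,\mu$};
\node at (.3,-.35) {$\bullet\,\kappa_0$};
\end{tikzpicture}
\end{center}

\begin{proof}
The inclusions are immediate from the definitions. There are only $\continuum$ many second-order theories, and so among $\continuum^+$ many inaccessible cardinals two must have the same one. These two are twins and lie outside $T_2$.

Now assume only that twins exist. Let $\kappa$ be the least inaccessible cardinal with a smaller twin, and let $\delta<\kappa$ be such a twin. Then $\kappa$ is the least inaccessible cardinal at which the second-order sentence
$$\tau:\qquad\exists\alpha\ \forall s\ \bigl[\alpha\text{ is inaccessible}\wedge\bigl(\Tr(s)\rightarrow V_\alpha\models s\bigr)\bigr]$$
holds. We apply lemma \ref{Lemma.Least}(2) twice.
\begin{enumerate}
\item[(a)] \emph{No cardinal in $[\delta,\kappa)$ belongs to $S_2$}, because $\delta$ and $\kappa$ are twins.
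\item[(b)] \emph{The only twin of $\delta$ is $\kappa$, and every other inaccessible cardinal below $\kappa$ belongs to $T_1$.} For suppose that $\alpha<\beta$ are twins with $\alpha<\kappa$. Then $\beta\leq\kappa$ by the lemma applied to $\tau$, and so $\beta=\kappa$ by minimality. Hence also $\alpha=\delta$, since otherwise $\alpha$ and $\delta$ would be twins below $\kappa$.
\end{enumerate}
It remains to read off the examples.

\smallskip
\emph{The least inaccessible cardinal $\kappa_0$ is in $S_1$}, by lemma \ref{Lemma.Least}(1) applied to $\forall x\,(x=x)$.

\smallskip
\emph{The cardinal $\kappa$ is in $S_2\setminus T_1$.} It is in $S_2$ by lemma \ref{Lemma.Least}(1), and it has a twin.

\smallskip
\emph{The cardinal $\delta$ is in $T_2\setminus(S_2\cup T_1)$.} It has a twin, and it is not in $S_2$ by (a). By (b), it is characterized by its first-order theory together with $\neg\tau$.

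\smallskip
\emph{The next inaccessible cardinal $\delta'$ after $\delta$ is in $T_1\setminus S_2$.} If the inaccessible cardinals below $\delta$ have order type $\xi$, then those below $\delta'$ have order type $\xi+1$. So the first-order sentence ``the inaccessible cardinals form a set of odd order type'' holds at exactly one of $\delta$ and $\delta'$.\footnote{The ordinal $\omega\cdot\eta+n$ is odd when the natural number $n$ is. If the inaccessible cardinals below an inaccessible $\lambda$ have odd order type, then there is a largest one, and so they do form a set in $V_\lambda$.} These two are therefore not twins, whence $\delta<\delta'<\kappa$, and (a) and (b) apply.

\smallskip
\emph{The least inaccessible cardinal $\mu$ outside $S_1$ is in $(S_2\cap T_1)\setminus S_1$.} By (a), $\mu$ exists and $\mu\leq\delta$. By lemma \ref{Lemma.Least}(1), an inaccessible cardinal lies outside $S_1$ exactly when each first-order sentence holding there also holds at a smaller inaccessible cardinal. This is expressed by $\tau$ with its two quantifiers exchanged:
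$$\rho:\qquad\forall s\ \exists\alpha\ \bigl[\alpha\text{ is inaccessible}\wedge\bigl(\Tr(s)\rightarrow V_\alpha\models s\bigr)\bigr].$$
So $\mu\in S_2$, by lemma \ref{Lemma.Least}(1) applied to $\rho$. Hence $\mu<\delta$ by (a), and $\mu\in T_1$ by (b).
\end{proof}

The implication diagram of \cite[theorem~30]{HS20} follows at once. If $\ZFC$ is consistent with the existence of twins, and in particular if it is consistent with $\continuum^+$ many inaccessible cardinals, then it proves no implications among the four notions, or their Boolean combinations, beyond those resulting from the stated inclusions.

The examples $\kappa_0$, $\kappa$ and $\mu$ are those of Hamkins and Solberg, as is the description of the last two by a truth predicate \cite[theorems~32, 35]{HS20}. The fact that $\delta'\in T_1$ is also an instance of \cite[theorem~21]{HS20}. What appears to be new is the use of (a) and (b) together, which makes $\delta$ and $\delta'$ into the two remaining examples and settles every question of theory categoricity at once.

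\section{On the optimal hypotheses}

The proof is complete, but let us record what it says about hypotheses. Twins are plainly necessary for the five cells to be nonempty, since two of the cells lie outside $T_1$. Hamkins and Solberg also give a sufficient hypothesis for each cell separately, and the same lemma yields the exact one in every case.

\begin{theorem}\label{Theorem.Exact}\
\begin{enumerate}
\item $(S_2\cap T_1)\setminus S_1$ is nonempty if and only if some inaccessible cardinal lies outside $S_1$.
\item $T_1\setminus S_2$ is nonempty if and only if some inaccessible cardinal lies outside $S_2$.
\item Each of $S_2\setminus T_1$ and $T_2\setminus(S_2\cup T_1)$ is nonempty if and only if some inaccessible cardinal lies outside $T_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The forward directions are trivial, and (3) follows from theorem \ref{Theorem.Main}. For (1) and (2), let $\mu_i$ be the least inaccessible cardinal outside $S_i$. It has no smaller twin, because the inaccessible cardinals below it belong to $S_2$ and so have no larger twins, by lemma \ref{Lemma.Least}(2). It has no larger twin, because by lemma \ref{Lemma.Least}(1) the first-order sentence ``every inaccessible cardinal is the least one at which some sentence of order $i$ holds'' is true at $\mu_i$ and false at all larger inaccessible cardinals. So $\mu_i\in T_1$. Finally, $\mu_1\in S_2$ by lemma \ref{Lemma.Least}(1) applied to $\rho$, as before.
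\end{proof}

Statement (1) and the first half of (3) are \cite[theorems~35, 32]{HS20}. Statement (2) implies \cite[theorem~33]{HS20}, which assumes uncountably many inaccessible cardinals, since $S_2$ is countable. For the top cell, \cite[theorem~36]{HS20} assumes an inaccessible cardinal outside $T_2$. Let us conclude by checking that this is strictly more than the existence of twins.

\begin{observation}
If some inaccessible cardinal lies outside $T_2$, then there is an inaccessible $\theta$ such that, in $V_\theta$, twins exist but every inaccessible cardinal belongs to $T_2$.
\end{observation}

\begin{proof}
Take inaccessible cardinals $\alpha<\beta$ with the same second-order theory. They are twins, so the cardinals $\delta<\kappa$ of the main proof exist and $\kappa\leq\beta$. Since $\kappa\in S_2$, in fact $\kappa<\beta$. Let $\theta$ be the next inaccessible cardinal after $\kappa$. The inaccessible cardinals of $V_\theta$ are those up to and including $\kappa$, and $V_\theta$ computes their theories correctly. They include the twins $\delta$ and $\kappa$, and the main proof shows that all of them belong to $T_2$.
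\end{proof}

\end{document}
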